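# Strong $\mathrm G_2$-structures with torsion: a complete family and compact examples

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give two constructions of strong $\mathrm G_2T$-structures with Riemannian holonomy $\mathrm{SO}(7)$. First, we find all complete solutions of the four-function system of Fino and Fowdar on $\mathbb R\times S^3\times S^3$. Up to scale, the non-product solutions form a closed interval, parametrised by the length of a circle at infinity. The two examples known before are one interior point and one endpoint of this interval. Second, we construct strong $\mathrm G_2T$-structures on infinitely many compact simply connected $7$-manifolds, none of which is diffeomorphic to a product. As far as we know, these are the first compact examples that are not locally Riemannian products.

## 1. Introduction

The exceptional group $\mathrm G_2$ is the stabiliser of a positive $3$-form on $\mathbb R^7$, so a $\mathrm G_2$-structure on a $7$-manifold is specified by a $3$-form $\varphi$. One calls $\varphi$ a *$\mathrm G_2T$-structure* if it is parallel for a metric connection whose torsion is a $3$-form $T$. It is *strong* if $dT=0$. Such structures describe string backgrounds with flux, and they are counterparts of pluriclosed Hermitian metrics.

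Complete examples are scarce. Fino and Fowdar [FF2] recently constructed two on $\mathbb R\times S^3\times S^3$ with holonomy $\mathrm{SO}(7)$. Each has a cylindrical end. The other end is asymptotically conical (AC) in one case and asymptotically locally conical (ALC) in the other. These examples lie in two invariant planes of a system of four ODEs, whose global behaviour was left open. We determine all the complete trajectories of that system, and we show that holonomy $\mathrm{SO}(7)$ also occurs in the compact case.

**Main result.**

**(A)** *There is a continuous family $\varphi_\ell$, $\ell\in[0,\infty]$, of pairwise non-homothetic complete strong $\mathrm G_2T$-structures on $\mathbb R\times S^3\times S^3$, with non-zero harmonic torsion and one asymptotically cylindrical end. For $0<\ell<\infty$ the other end is ALC, with asymptotic circle of length proportional to $\ell$. It is AC for $\ell=\infty$, and its circle collapses for $\ell=0$. Up to scale, these and the product solution are all the complete solutions of the four-function system.*

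**(B)** *There are infinitely many pairwise non-homeomorphic compact simply connected $7$-manifolds, none diffeomorphic to a product, which carry strong $\mathrm G_2T$-structures.*

*Every $\varphi_\ell$, and every structure constructed for (B), has Riemannian holonomy $\mathrm{SO}(7)$ and non-zero characteristic Ricci tensor.*

The precise statements are Theorems 3.8 and 4.4. The examples of [FF2] are $\varphi_1$ and, after rescaling, $\varphi_\infty$.

Part (A) rests on coordinates in which the system splits into two coupled cooperative pairs. The use of invariant regions to separate ALC, AC and incomplete solutions follows the torsion-free theory of Bogoyavlenskaya [Bo] and Foscolo–Haskins–Nordström [FHN].

Part (B) uses quotients of $\mathrm{SU}(2)^3$ by a $2$-torus acting on both sides. The method of reduction is not ours. It is the anomaly-free gauging of a Wess–Zumino–Witten model [FS], or equivalently the reduction of a generalized metric [BCG, Ca, W]. The coset $\mathrm{SU}(2)^3/\mathrm U(1)^2$ occurs as a conformal field theory in [BL], and the underlying manifolds are among the biquotients studied by DeVito [DV]. Our contribution is to find infinitely many actions that are at once free, anomaly-free and compatible with a $\mathrm G_2$-structure, and to determine the resulting geometry. We prove the reduction formulae that we need.

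The classification in (A) concerns only the ansatz (3.1). We do not know whether a compact example can have characteristic holonomy $\mathrm G_2$; ours have a maximal torus of $\mathrm G_2$.

Section 2 collects background and known examples. Section 3 proves (A), and Section 4, which is independent of it, proves (B).

## 2. Strong $\mathrm G_2T$-structures

### 2.1. The characteristic connection

We write $g$ for the metric of $\varphi$ and $\psi=*\varphi$. A connection preserving $\varphi$ with skew torsion is unique when it exists [FI]. It is the *characteristic connection* $\nabla^T$. In this case $d\psi=\theta\wedge\psi$ for a unique $1$-form $\theta$, the *Lee form*. We use three known facts.

**(F1)** The symmetric part of $\mathrm{Ric}^{\nabla^T}$ is $\mathrm{Ric}^g-\frac14T^2$, where $T^2_{ij}=T_{ipq}T_{jpq}$.

**(F2)** A strong $\mathrm G_2T$-structure has $\mathrm{Ric}^{\nabla^T}=0$ if and only if $\nabla^T\theta=0$. See [FF1] and [FF2, §5.2].

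**(F3)** By the theorems of de Rham and Berger, a complete simply connected Riemannian $7$-manifold has holonomy $\mathrm{SO}(7)$ unless it is a Riemannian product, an irreducible symmetric space, or a Ricci-flat manifold with holonomy $\mathrm G_2$.

### 2.2. Earlier examples

Up to covering, the compact homogeneous examples with $T\ne0$ live on $S^3\times\mathbb T^4$ and $S^3\times S^3\times S^1$ [FMR]. Other compact examples are $S^3\times K3$ and products of a circle with a Bismut–Hermitian–Einstein threefold; see [BCFM] for recent constructions of the latter. All of these are locally Riemannian products.

In the non-compact case there are, besides [FF2], the wrapped fivebrane solutions on $S^3\times\mathbb R^4$ of Chamseddine–Volkov and Maldacena–Nastase. Their deformations were studied numerically and by series expansions; see Gaillard–Martelli [GM] and the references there. These have one end and lie outside the ansatz below.

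## 3. Cohomogeneity one examples

### 3.1. The four-function system

Let $e^1,\dots,e^6$ be a left-invariant coframe on $S^3\times S^3$ with $de^1=-2e^{23}$, $de^4=-2e^{56}$ and cyclically. Put $\eta^{2j-1}=\frac12(e^j-e^{j+3})$ and $\eta^{2j}=\frac12(e^j+e^{j+3})$. Given positive functions $A_1,A_2,B_1,B_2$ of $t\in I$, set
$$(E^1,\dots,E^7)=(2B_1\eta^1,\,2A_1\eta^2,\,2B_2\eta^3,\,2A_2\eta^4,\,2B_2\eta^5,\,2A_2\eta^6,\,dt),$$
$$\varphi=E^{127}+E^{347}+E^{567}+E^{135}-E^{146}-E^{236}-E^{245}.\tag{3.1}$$
The metric on $I\times S^3\times S^3$ is complete exactly when $I=\mathbb R$.

By [FF2, §7.2], $\varphi$ is strong $\mathrm G_2T$ if and only if, for some constant $\kappa$,
$$\begin{aligned}
A_1'&=\frac{(A_1^2-\kappa)(B_2^2-A_2^2)}{2A_2^2B_2^2},&
2A_2'&=\frac{\kappa+B_1^2+B_2^2-A_2^2}{B_1B_2}-\frac{\kappa+A_1^2}{A_1A_2},\\
B_1'&=\frac{\kappa+A_2^2+B_2^2-B_1^2}{A_2B_2},&
2B_2'&=\frac{\kappa+A_2^2+B_1^2-B_2^2}{A_2B_1}+\frac{\kappa+A_1^2}{A_1B_2}.
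\end{aligned}\tag{3.2}$$
The torsion is then $T=4\kappa(e^{123}+e^{456})$, and it is co-closed.

Introduce
$$a=e^v=A_1,\qquad b=B_1,\qquad P=A_2B_2,\qquad e^u=B_2/A_2,\qquad p=P/b.$$
With $m=a+\kappa/a$, the system becomes
$$\begin{aligned}
v'&=\frac{(a-\kappa/a)\sinh u}{P},& u'&=\frac{m\cosh u}{P}-\frac{2\sinh u}{b},\\
b'&=2\cosh u+\frac{\kappa-b^2}{P},& P'&=b+\frac\kappa b-m\sinh u.
\end{aligned}\tag{3.3}$$

**Proposition 3.1.** *If $\kappa\ge0$, no solution is defined on all of $\mathbb R$.*

*Proof.* Suppose there is one. From (3.3),
$$(bPe^u)'=2P+mb+2\kappa e^u>0.\tag{3.4}$$
If $\kappa=0$, the metric is Ricci-flat. The shape operator $L$ of the orbits then satisfies $(\operatorname{tr}L)'=-|L|^2\le-\frac16(\operatorname{tr}L)^2$. On $\mathbb R$ this forces $L=0$, contrary to (3.4).

Let $\kappa>0$. Since $u'>0$ wherever $u\le0$, either $u>0$ everywhere or $u<0$ on some $(-\infty,t_0]$. In the first case $(bPe^u)'\ge2\kappa$, which is impossible for a positive function on $\mathbb R$. In the second case, on that half-line,
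$$\big(\log\tanh\tfrac{|u|}2\big)'\le-2/b,\qquad P'\ge b.$$
Hence both $1/b$ and $b$ are integrable on $(-\infty,t_0]$, contradicting $b+1/b\ge2$. ∎

From now on we scale so that $\kappa=-1$. Then
$$\begin{aligned}
v'&=\frac{2\cosh v\sinh u}{P},& u'&=\frac{2\sinh v\cosh u}{P}-\frac{2\sinh u}{b},\\
b'&=2\cosh u-\frac bp-\frac1P,& P'&=b-\frac1b-2\sinh u\sinh v,
\end{aligned}\tag{3.5}$$
and consequently
$$p'=2-\frac2b\,(p\cosh u+\sinh u\sinh v).\tag{3.6}$$

These equations are preserved by the involution $\iota:(u,v)\mapsto(-u,-v)$, which inverts $A_1$ and exchanges $A_2$ with $B_2$. It has the form of T-duality along the circle; compare [Cu]. We use it only as a symmetry of the ODE.

Define $\alpha$ and $\beta$ by
$$p=ae^\alpha,\qquad b=ae^{u+\beta}.$$
Then $(v,u,\alpha,\beta)\in\mathbb R^4$ are global coordinates on the phase space, and the origin is the product solution $A_i=B_i=1$. Put
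$$X=e^\alpha-1,\qquad Y=e^\beta-1,\qquad U=1-e^{-2u},\qquad V=1-e^{-2v}.$$
A dot denotes the derivative in a new time $\sigma$, given by
$$\frac{d\sigma}{dt}=\frac{2ae^u}{P}=\frac{2e^{-\beta}}{p}.$$
Substitution in (3.5) and (3.6) gives
$$\begin{aligned}
\dot v&=\tfrac14(2-V)U,& \dot u&=\tfrac14V(2-U)-\tfrac12(1+X)U,\\
\dot\alpha&=Y-\mu X,& \dot\beta&=X-\nu Y,
\end{aligned}\tag{3.7}$$
where
$$\mu=1-\frac U2,\qquad \nu=\frac12-\frac{(1-U)(1-V)}{2(1+Y)}.$$
We always have $\nu<\frac12<\mu$. Moreover $\mu\le1$ if $u\ge0$, and $\nu\ge0$ if $u,v,\beta\ge0$.

**Lemma 3.2.** *Along any solution, each of the pairs $(u,v)$ and $(\alpha,\beta)$ has the following properties.*

1. *If it vanishes at one time, it vanishes identically.*
2. *If it is non-zero at $t_0$ with both entries $\ge0$ (respectively $\le0$), then both entries are $>0$ (respectively $<0$) for $t>t_0$.*
3. *If its entries have opposite signs at $t_0$, they have those signs for all $t\le t_0$.*

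*Proof.* Write $U=(U/u)\,u$, and similarly for $V,X,Y$. By (3.7), each pair then solves a linear system with continuous coefficients and positive off-diagonal entries. Positive integrating factors remove the diagonal terms, and (1) and (2) follow. They imply (3). ∎

### 3.2. The complete trajectories

By Lemma 3.2, the closed orthant $\mathcal Q=\{u,v,\alpha,\beta\ge0\}$ is forward invariant.

**Proposition 3.3.** *A solution defined on $\mathbb R$ lies in $\mathcal Q$ for all $t$, possibly after applying $\iota$.*

*Proof.* We exclude the other sign patterns in turn.

*Step 1: $uv<0$ at some time $t_0$.* Using $\iota$, we may assume $u>0>v$ on $(-\infty,t_0]$. There $u'\le-2\sinh u/b$. So $u\ge u(t_0)$ and, as in Proposition 3.1, $1/b$ is integrable. Since $(\arctan\sinh v)'=2\sinh u/P$, the function $1/P$ is integrable too. But $P'\ge-1/b$ shows that $P$ is bounded on $(-\infty,t_0]$, a contradiction.

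By Lemma 3.2 and $\iota$, we may now assume $u,v\ge0$ on $\mathbb R$. In particular $a\ge1$ is non-decreasing.

*Step 2: $\alpha<0<\beta$ at $t_0$.* These signs hold on $(-\infty,t_0]$. There $\dot\beta<0$, so $\beta\ge\beta(t_0)$. As $p<a$ and $\sinh v<a$,
$$p\cosh u+\sinh u\sinh v\le ae^u=be^{-\beta}.$$
By (3.6), $p'\ge2-2e^{-\beta(t_0)}>0$ on the half-line. This contradicts $p>0$.

*Step 3: $\beta<0<\alpha$ at $t_0$.* On $(-\infty,t_0]$ we have $\dot\alpha\le-X/2$, and therefore
$$\alpha'\le-\frac{1-e^{-\alpha}}{a(t_0)}.$$
Thus $\alpha\to\infty$ and $p\to\infty$ as $t\to-\infty$. Since $b/p=e^{u+\beta-\alpha}\le2e^{-\alpha}\cosh u$, for all sufficiently negative $t$ we have
$$p\ge2,\qquad b'\ge\tfrac32-1/P.$$
In that range, $P\le1$ implies $b\le\frac12$, and so $P'\le-\frac32$. Hence $P\ge1$ for all sufficiently negative $t$. Then $b'\ge\frac12$ on a negative half-line, contradicting $b>0$.

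*Step 4: $\alpha,\beta<0$ on $[t_0,\infty)$.* By Lemma 3.2 this is the only case left to exclude. Since $p'\le2$ and $d\sigma/dt\ge2/p$, we have $\sigma\to\infty$. As $-1<X,Y<0$,
$$\dot\alpha\le Y-X,\qquad\dot\beta\le X-\tfrac12Y,\qquad 2\dot\alpha+3\dot\beta\le X+\tfrac12Y.$$
So $2\alpha+3\beta$ is negative and decreasing. This keeps $X+\frac12Y$ below a negative constant, and therefore $2\alpha+3\beta\to-\infty$.

Fix $C>0$. For large $\sigma$, the inequality $\beta\ge-C$ forces $X\le-\frac34$, and hence $\dot\beta\le-\frac14$. Therefore $\beta\to-\infty$. Now $\dot\alpha\le e^\beta-e^\alpha$ gives $\alpha\to-\infty$ in the same way. Finally $p'\le2$ yields
$$\frac d{d\sigma}\log(pe^\beta)\le e^\beta+X-\tfrac12Y\longrightarrow-\tfrac12.$$
Thus $t=\int\frac12pe^\beta\,d\sigma$ stays bounded, a contradiction. ∎

**Proposition 3.4.** *Up to translation in $t$, the non-stationary solutions that are defined on $\mathbb R$ and lie in $\mathcal Q$ form a continuous family $\mathbf s_c$, $c\in[0,1]$. Each converges exponentially to the origin as $t\to-\infty$, and has $P\to\infty$ as $t\to+\infty$.*

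*Proof.* The function $\log P=2v+u+\alpha+\beta$ is proper on $\mathcal Q$. On $\mathcal Q$ we have $2\sinh u\sinh v\le\sinh(u+v)$ and $p\ge1$, so
$$\sinh(u+v+\beta)\le P'\le b\le P.$$
Thus a solution that enters $\mathcal Q$ exists for all later times, and $P$ is non-decreasing along it.

Suppose a half-trajectory in $\mathcal Q$ is bounded. Then $P$ is constant on its limit set, which is invariant. So $u=v=\beta=0$ on that set, and $\dot\beta=0$ gives $\alpha=0$. The limit is therefore the origin. It follows that a solution lying in $\mathcal Q$ for all $t\in\mathbb R$ tends to the origin as $t\to-\infty$. If it is non-stationary, then $P>1$, so it cannot return to the origin, and $P\to\infty$.

The linearisation at the origin is
$$v'=2u,\quad u'=2v-2u,\qquad\beta'=2\alpha,\quad\alpha'=2\beta-2\alpha.$$
Each block has eigenvalues $-1\pm\sqrt5$. Put $\zeta=\frac12(\sqrt5-1)$. The unstable manifold is a surface, on which the linear part is $2\zeta\,\mathrm{Id}$. There are no resonances on this surface. By Poincaré's linearisation theorem it has a local parametrisation
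$$(v,u,\alpha,\beta)=\Psi(s_1,s_2)=(s_1,\zeta s_1,\zeta s_2,s_2)+O(|s|^2)$$
in which the flow is $s\mapsto e^{2\zeta t}s$. Its non-stationary trajectories correspond to rays.

The rays on the two axes correspond to the unstable curves in the invariant planes $\{u=v=0\}$ and $\{\alpha=\beta=0\}$. Hence a ray gives a solution in $\mathcal Q$ exactly when $s_1,s_2\ge0$. We let $\mathbf s_c$ be the solution equal to $\Psi(e^{2\zeta t}(c,1-c))$ for very negative $t$. ∎

The solution $\mathbf s_0$ has $A_1=1$ and $A_2=B_2$. It is the ALC example of [FF2, §7.2.2]. The solution $\mathbf s_1$ has $A_1=A_2$ and $B_1=B_2$. Up to scale it is the AC example of [FF2, §7.2.1], where it is proved that
$$A_i=\tfrac t3+O(1),\quad B_i=\tfrac t{\sqrt3}+O(1),\quad A_i'\to\tfrac13,\quad B_i'\to\tfrac1{\sqrt3}.\tag{3.8}$$

### 3.3. The circle at infinity

Set $\gamma=\alpha+\beta$, and let $\ell(c)\in[1,\infty]$ be the limit of $a$ along $\mathbf s_c$ as $t\to+\infty$. Thus $\ell(0)=1$ and $\ell(1)=\infty$.

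**Lemma 3.5.** *For $c<1$, the solution $\mathbf s_c$ satisfies*
$$0<X<Y<2X,\qquad 0\le U<\tfrac23,\tag{3.9}$$
*and $\gamma\to\infty$ and $\ell(c)<\infty$. The map $\ell:[0,1]\to[1,\infty]$ is continuous.*

*Proof.* The inequalities hold near $t=-\infty$, because there $U\to0$ and $X/Y\to\zeta\in(\frac12,1)$. They cannot fail at a first time, by the following consequences of (3.7):

- If $Y=X>0$, then $\dot Y-\dot X=X(1+X)(\mu-\nu)>0$.
- If $Y=2X>0$, then $2\dot X-\dot Y=X\big[(2+2X)(2-\mu)-(1+2X)(1-2\nu)\big]>0$.
- If $U=\frac23$, then $\dot u=\frac13(V-1-X)<0$.

Now $\dot v\le\frac13$, while
$$\dot\gamma=(1-\nu)Y+(1-\mu)X\ge\tfrac12Y\ge\tfrac12(e^{\gamma/2}-1).$$
Hence $\dot v\le\dot\gamma/(e^{\gamma/2}-1)$. This says that $a\,(1-e^{-\gamma/2})^{-2}$ is non-increasing. So for every $t$,
$$a(t)\le\ell(c)\le a(t)\big(1-e^{-\gamma(t)/2}\big)^{-2}<\infty.$$
Since $P=a^2e^{u+\gamma}\to\infty$ with $a$ and $u$ bounded, we get $\gamma\to\infty$.

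Both bounds therefore converge to $\ell(c)$ as $t\to\infty$. For fixed $t$ they are continuous in $c$, so $\ell$ is continuous on $[0,1)$. The lower bound and (3.8) give $\ell(c)\to\infty$ as $c\to1$. ∎

**Lemma 3.6.** *Let $c<1$, and put $\ell=\ell(c)$ and $v_\infty=\log\ell$. As $t\to+\infty$,*
$$B_1=\tfrac{2t}3+O(1),\qquad A_2=\tfrac t{\sqrt3}+O(1),\qquad B_2=\tfrac t{\sqrt3}+O(1),$$
$$t^2(v_\infty-v)\to\tfrac92\sinh2v_\infty.\tag{3.10}$$
*The metric is ALC with rate $-1$, and its model is*
$$g_\ell^{\rm ALC}=dt^2+4\ell^2(\eta^2)^2+\tfrac{16}9t^2(\eta^1)^2+\tfrac43t^2\sum_{i=3}^6(\eta^i)^2.\tag{3.11}$$

*Proof.* We repeatedly use an elementary fact. Suppose $dw/ds=-hw+k$ and $h\to h_\infty>0$ as $s\to\infty$. Then $w$ is bounded if $k$ is bounded, and $w\to k_\infty/h_\infty$ if $k\to k_\infty$.

By Lemma 3.5, $p$ and $b$ tend to infinity, and $q=b/p=e^{u+\beta-\alpha}$ lies in $[1,2\sqrt3]$. The time $s=\int dt/b$ tends to infinity, since $b'$ is bounded above. From (3.5) and (3.6),
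$$\frac{du}{ds}=-2\sinh u+O(1/p),\qquad
\frac{d\log q}{ds}=4\cosh u-3q+\frac{2\sinh u\sinh v}p-\frac1P.\tag{3.12}$$
Thus $u\to0$, and then $q\to\frac43$. It follows that $b'\to\frac23$, $p'\to\frac12$ and $P\sim t^2/3$.

The function $w=tu$ satisfies
$$tw'=-(2+o(1))\,w+6\sinh v_\infty+o(1),$$
so $tu\to3\sinh v_\infty$. Then $t^3v'\to9\sinh2v_\infty$, which gives (3.10).

By (3.12), the function $r=t^2(q-\frac43)$ satisfies $tr'=-(4+o(1))\,r+O(1)$, so it is bounded. Hence $b'=\frac23+O(t^{-2})$ and $p'=\frac12+O(t^{-2})$. The expansions of $B_1$, $A_2=\sqrt P\,e^{-u/2}$ and $B_2=\sqrt P\,e^{u/2}$ follow.

For the derivatives, put $z=(v,u,b/t,p/t)$ and $z_\infty=(v_\infty,0,\frac23,\frac12)$. The system reads $tz'=\mathcal F(z,1/t)$, where $\mathcal F$ is smooth near $(z_\infty,0)$ and vanishes there. Since $z-z_\infty=O(t^{-1})$, induction gives $(t\partial_t)^k(z-z_\infty)=O(t^{-1})$ for every $k$. These are the required estimates on all derivatives of the metric coefficients. ∎

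**Proposition 3.7.** *The map $\ell:[0,1]\to[1,\infty]$ is an increasing homeomorphism.*

*Proof.* For $0<c<1$, the function $v$ increases strictly from $0$ to $\log\ell(c)$, so $1<\ell(c)<\infty$. By Lemma 3.5 it suffices to prove strict monotonicity on $(0,1)$.

Use $v$ as the independent variable, and put $k=4/(2-V)$. Then (3.7) becomes
$$\begin{aligned}
\frac{du}{dv}&=k\Big[\frac V4\Big(\frac2U-1\Big)-\frac{1+X}2\Big],\\
\frac{d\alpha}{dv}&=k\Big[\frac{Y-X}U+\frac X2\Big],\\
\frac{d\beta}{dv}&=k\Big[\frac{2X-Y}{2U}+\frac{(1-U)(1-V)Y}{2U(1+Y)}\Big].
\end{aligned}\tag{3.13}$$
Adding the last two lines shows that $d\gamma/dv$ is increasing in $X$ and $Y$ and decreasing in $U$.

Let $0<c_1<c_2<1$, and label the two solutions by $1$ and $2$. As $v\to0$,
$$\beta_i/v\to(1-c_i)/c_i,\qquad\alpha_i/v\to\zeta(1-c_i)/c_i.$$
So $\alpha_1>\alpha_2$ and $\beta_1>\beta_2$ for small $v$. Let $(0,v_0)$ be the largest interval in the common domain on which both inequalities hold.

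On this interval, (3.13) shows that $u_2-u_1$ has positive derivative wherever it is $\le0$. It tends to $0$ as $v\to0$, so it is positive throughout. Consequently $\gamma_1-\gamma_2$ is positive and increasing on $(0,v_0)$.

Suppose $v_0$ is interior to the common domain. At $v_0$ we have $U_1\le U_2$, and one of $\alpha_1-\alpha_2$, $\beta_1-\beta_2$ vanishes while the other is positive. By (3.9), the quantities $Y-X$ and $2X-Y$ are positive. So (3.13) shows that the vanishing difference has strictly positive derivative at $v_0$, which is impossible. Thus $\gamma_1-\gamma_2$ is positive and increasing on the whole common domain.

Since $\gamma_i\to\infty$ as $v\to\log\ell(c_i)$, we obtain $\ell(c_1)\le\ell(c_2)$. Suppose both equal $\ell$. Lemma 3.6 gives $e^{\gamma_i}\sim t^2/(3\ell^2)$ along each solution, and so
$$e^{\gamma_i}(v_\infty-v)\to\frac{3\sinh2v_\infty}{2\ell^2}>0\qquad(i=1,2).$$
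Then $\gamma_1-\gamma_2\to0$, a contradiction. ∎

We can now state the classification.

**Theorem 3.8.** *For each $\ell\in[0,\infty]$ there is, up to translation in $t$, exactly one non-stationary solution of (3.2) on $\mathbb R$ with $\kappa=-1$ and $A_1\to\ell$ as $t\to+\infty$. Denote its $\mathrm G_2$-structure by $\varphi_\ell$. Up to scaling and translation, every complete strong $\mathrm G_2T$-structure of the form (3.1) is some $\varphi_\ell$ or the product solution. Moreover:*

1. *The torsion $T=-4(e^{123}+e^{456})$ is harmonic. As $t\to-\infty$, the metric converges exponentially to $dt^2+2\sum(e^i)^2$.*
2. *For $0<\ell<\infty$ the positive end is ALC with model (3.11). For $\ell=\infty$ it is AC. For $\ell=0$ it satisfies $A_1\sim3/t$, $A_2=B_1\sim t/\sqrt3$ and $B_2\sim t/3$.*
3. *With a suitable origin for $t$, the family is continuous in $C^\infty_{\rm loc}$. No two of its metrics are homothetic.*
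4. *Each $\varphi_\ell$ has $\mathrm{Hol}(g)=\mathrm{SO}(7)$ and $\mathrm{Ric}^{\nabla^T}\ne0$.*

*Proof.* By Propositions 3.1, 3.3 and 3.4, the non-stationary complete solutions are, up to scale and translation, the $\mathbf s_c$ and the $\iota\mathbf s_c$. Their limits of $A_1$ are $\ell(c)$ and $1/\ell(c)$, and $\iota\mathbf s_0=\mathbf s_0$. Proposition 3.7 now gives existence, uniqueness and continuity. Items (1) and (2) follow from Proposition 3.4, Lemma 3.6 and (3.8), together with $\iota$.

A homothety between two members preserves the cylindrical end, so it is an isometry. Large balls have volume asymptotic to $C\ell r^6$ when $0<\ell<\infty$, with $C$ independent of $\ell$. The volume grows like $r^5$ for $\ell=0$ and like $r^7$ for $\ell=\infty$. This proves (3).

For (4), suppose the metric is a product $M_1\times M_2$. There are two ends, so one factor, say $M_2$, is compact. It is simply connected, so $\dim M_2\ge2$. The $t$-curves are globally minimising geodesics, and therefore project to points of $M_2$. Thus $t$ is a function on $M_1$, and $TM_2$ lies in the kernel of the shape operator of the orbits.

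The eigenvalues of that operator are $A_1'/A_1$, with multiplicity one, and $B_1'/B_1$, $A_2'/A_2$, $B_2'/B_2$. The last three are positive for large $t$. This contradiction shows that the metric is irreducible. It is not Einstein, since its cylindrical limit is not. So (F3) gives holonomy $\mathrm{SO}(7)$.

Finally, if $\mathrm{Ric}^{\nabla^T}=0$, then $\mathrm{Ric}^g\ge0$ by (F1). The Cheeger–Gromoll theorem would then split off a line, contradicting irreducibility. ∎

## 4. Compact examples

### 4.1. The torus action

Fix an integer $N\ge1$ with $N\not\equiv2\pmod3$. Let $K=\mathbb R^2/2\pi\mathbb Z^2$, with coordinates $x,y$. Define integral weights by
$$\begin{aligned}
m_1&=-x,& n_1&=-(2N-1)x,\\
m_2&=y+x,& n_2&=y-(N+1)x,\\
m_3&=y,& n_3&=-3(y-Nx).
\end{aligned}$$
Let $K$ act on $G=S^3\times S^3\times S^3\subset(\mathbb C^2)^3$ by
$$(z_j,w_j)\mapsto(e^{im_j}z_j,\;e^{in_j}w_j).$$

The quadratic forms $q_j=m_jn_j$ are
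$$q_1=(2N-1)x^2,\qquad q_2=y^2-Nxy-(N+1)x^2,\qquad q_3=-3(y^2-Nxy).$$
The weights are chosen so that
$$\sum_j(m_j+n_j)=0,\qquad\sum_jk_jq_j=0,\qquad\text{where }(k_1,k_2,k_3)=\Big(\frac{3(N+1)}{2N-1},\,3,\,1\Big).\tag{4.1}$$
The first identity will give the $\mathrm G_2$-structure. The second, with all $k_j>0$, will make its torsion closed.

**Proposition 4.1.** *The action is free, and $M_N=G/K$ is a compact simply connected $7$-manifold with*
$$H^2(M_N;\mathbb Z)\cong\mathbb Z^2,\qquad H^3(M_N;\mathbb Z)\cong H^4(M_N;\mathbb Z)\cong\mathbb Z.$$
*The class $p_1(M_N)$ is $8N$ times a generator. The $M_N$ are pairwise non-homeomorphic, and none is diffeomorphic to a product of manifolds of positive dimension.*

*Proof.* We have $3q_2+q_3=-3(N+1)x^2$. The integers $2N-1$ and $3(N+1)$ are coprime, because $N\not\equiv2\pmod3$. Therefore
$$\mathbb Zq_1+\mathbb Zq_2+\mathbb Zq_3=\mathbb Z\,x^2\oplus\mathbb Z\,(y^2-Nxy).\tag{4.2}$$
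A non-trivial stabiliser would contain an element of some prime order $d$. For each $j$, this element is killed by $m_j$ or by $n_j$. It thus gives a non-zero common zero of the $q_j$ in $\mathbb F_d^2$, which (4.2) excludes. So the action is free, and the homotopy sequence gives $\pi_1(M_N)=0$.

Up to homotopy there is a fibration $G\to M_N\to BK$, with $H^*(BK)=\mathbb Z[x,y]$. The three generators of $H^3(G)$ transgress to the Euler classes $q_j$. By (4.2), the Serre spectral sequence gives
$$H^2=\mathbb Zx\oplus\mathbb Zy,\qquad H^3\cong\mathbb Z,\qquad H^4=\mathbb Z\,xy,$$
with relations $x^2=0$ and $y^2=Nxy$.

The bundle $TM_N\oplus\mathbb R^5$ is the sum of the six complex line bundles with first Chern classes $m_j,n_j$. Hence
$$p_1=\sum_j(m_j^2+n_j^2)=\big[(N+2)-(N+2)+N-9N\big]xy=-8N\,xy.$$
By Novikov's theorem on rational Pontryagin classes, $N$ is a homeomorphism invariant.

Suppose $M_N$ is a product. The factors are closed and simply connected, so their dimensions are $(2,5)$ or $(3,4)$. In the first case $p_1=0$, since a closed simply connected $5$-manifold has $H^4=0$. In the second case the $4$-dimensional factor has $b_2=2$. The signature theorem then makes $p_1$ equal to $0$ or $\pm6$ times a generator. Both cases are impossible. ∎

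### 4.2. The quotient $\mathrm G_2$-structure

Identify $(z,w)\in S^3$ with $\left(\begin{smallmatrix}z&w\\-\bar w&\bar z\end{smallmatrix}\right)$, so that $G=\mathrm{SU}(2)^3$. Let $h_j=\mathrm{diag}(i,-i)$ in the $j$-th summand of $\mathfrak g$. Give $\mathfrak g$ the invariant inner product with $|h_j|^2=k_j$. Put
$$l_j=\tfrac12(m_j+n_j),\qquad r_j=\tfrac12(n_j-m_j),$$
and define $\lambda,\rho:\mathfrak k\to\mathfrak g$ by $\lambda=\sum l_jh_j$ and $\rho=\sum r_jh_j$. In this section the letter $g$ in $\mathrm{Ad}_g$ and $dg$ denotes a point of $G$.

The element $\exp\xi\in K$ acts by $g\mapsto e^{\lambda\xi}g\,e^{-\rho\xi}$. The map $\lambda$ is injective. Since $l_j^2-r_j^2=q_j$, the second identity in (4.1) says that
$$|\lambda\xi|=|\rho\xi|\qquad\text{for all }\xi\in\mathfrak k.\tag{4.3}$$
We give $\mathfrak k$ this norm, and denote adjoints by a star.

Let $\mathfrak m=(\lambda\mathfrak k)^\perp$. Then $\mathfrak m=\mathbb R\oplus\mathbb C^3$, where $\mathbb R$ lies in the span of the $h_j$ and $\mathbb C^3$ is the sum of the three root planes. Through $\mathrm{Ad}\,e^{\lambda\xi}$, the torus $K$ acts on $\mathbb C^3$ with weights $m_j+n_j$. By (4.1), its image is a maximal torus of $\mathrm{SU}(3)$. It therefore preserves the $\mathrm G_2$-form
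$$\varphi_0=\epsilon^0\wedge\omega_0+\Omega_0^+.$$
Here $\epsilon^0$ is a unit covector on $\mathbb R$, and $(\omega_0,\Omega_0^++i\Omega_0^-)$ is the standard $\mathrm{SU}(3)$-structure on $\mathbb C^3$.

For $g\in G$ define $S:\mathfrak k\to\mathfrak k$ and $W:\mathfrak k\to\mathfrak m$ by
$$\mathrm{Ad}_g\,\rho=\lambda S+W.$$
By (4.3), $|S\xi|^2+|W\xi|^2=|\xi|^2$. Let $\vartheta=dg\,g^{-1}$. On the vector field generated by $\xi$, this form takes the value
$$\lambda\xi-\mathrm{Ad}_g\rho\xi=\lambda(1-S)\xi-W\xi.$$
If $S\xi=\xi$, then $W\xi=0$ and this vector field vanishes at $g$. Freeness therefore makes $1-S$ invertible. As $\|S\|\le1$, we also have $\det(1-S)>0$.

Define
$$\mathcal A=(1-S)^{-1}\lambda^*\vartheta,\qquad\epsilon=\vartheta_{\mathfrak m}+W\mathcal A.$$
Then $\mathcal A$ is a connection form on $G\to M_N$. The $\mathfrak m$-valued form $\epsilon$ is equivariant, vanishes on the orbits, and maps $\ker\mathcal A$ isomorphically onto $\mathfrak m$. It thus identifies $TM_N$ with $G\times_K\mathfrak m$. Under this identification $\varphi_0$ defines a $\mathrm G_2$-structure $\varphi$ on $M_N$, with metric $\langle\epsilon,\epsilon\rangle$.

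**Proposition 4.2.** *The structure $\varphi$ is a strong $\mathrm G_2T$-structure. Its characteristic connection is induced by a connection on $G\to M_N$.*

*Proof.* Put
$$F=d\mathcal A,\qquad\Phi=\mathrm{Ad}_g\rho F,\qquad D=d-[\lambda\mathcal A,\,\cdot\,].$$
By definition,
$$\varpi:=\vartheta+\mathrm{Ad}_g\rho\mathcal A=\lambda\mathcal A+\epsilon.$$
We have $d\vartheta=\frac12[\vartheta,\vartheta]$, and $\rho\mathfrak k$ is abelian. So the first expression for $\varpi$ gives $d\varpi-\frac12[\varpi,\varpi]=\Phi$ and $d\Phi=[\varpi,\Phi]$. Inserting the second expression yields
$$D\epsilon=\tfrac12[\epsilon,\epsilon]+\Phi-\lambda F,\qquad D\Phi=[\epsilon,\Phi].\tag{4.4}$$
The form $D\epsilon$ takes values in $\mathfrak m$. The two components of the first equation are therefore
$$F=\tfrac12(1-S)^{-1}\lambda^*[\epsilon,\epsilon],\qquad D\epsilon=\tfrac12[\epsilon,\epsilon]_{\mathfrak m}+WF.\tag{4.5}$$

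*The torsion is skew.* Let $C=(1-S^*)^{-1}W^*:\mathfrak m\to\mathfrak k$. The connection $\mathcal B=\mathcal A-C\epsilon$ induces a connection on $TM_N$ that preserves $\varphi$. Its torsion is
$$\Theta=d\epsilon-[\lambda\mathcal B,\epsilon]=D\epsilon+[\lambda C\epsilon,\epsilon].$$
Identify tangent vectors with elements $X,Y,Z\in\mathfrak m$, and write $H(X,Y,Z)=\langle[X,Y],Z\rangle$ for the Cartan $3$-form. By (4.5),
$$\langle WF(X,Y),Z\rangle=H(X,Y,\lambda CZ).$$
Hence
$$\langle\Theta(X,Y),Z\rangle=H(X,Y,Z)+H(\lambda CX,Y,Z)+H(X,\lambda CY,Z)+H(X,Y,\lambda CZ).$$
This is totally skew-symmetric. Since $\langle\lambda F,\epsilon\rangle=0$, it is the $3$-form
$$T=\tfrac16\langle[\epsilon,\epsilon],\epsilon\rangle+\langle\Phi+\lambda F,\epsilon\rangle.\tag{4.6}$$

*The torsion is closed.* We use the Jacobi identity $\langle[\epsilon,\epsilon],[\epsilon,\epsilon]\rangle=0$ and the invariance identity $\langle[\epsilon,\Phi],\epsilon\rangle=-\langle[\epsilon,\epsilon],\Phi\rangle$. Together with (4.4) and $D(\lambda F)=0$, they give
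$$\begin{aligned}
dT&=\tfrac12\langle[\epsilon,\epsilon],\Phi-\lambda F\rangle-\langle[\epsilon,\epsilon],\Phi\rangle
+\big\langle\Phi+\lambda F,\ \tfrac12[\epsilon,\epsilon]+\Phi-\lambda F\big\rangle\\
&=\langle\rho F,\rho F\rangle-\langle\lambda F,\lambda F\rangle.
\end{aligned}$$
This vanishes by (4.3). ∎

**Lemma 4.3.** *The Lee form is $\theta=-d\log\det(1-S)$, and it is not identically zero.*

*Proof.* Let $\psi_0=\frac12\omega_0^2-\epsilon^0\wedge\Omega_0^-$. As $\psi_0$ is $K$-invariant,
$$d\psi=\sum_aD\epsilon^a\wedge\iota_a\psi$$
in an orthonormal basis of $\mathfrak m$. We substitute (4.5).

The term $\frac12[\epsilon,\epsilon]_{\mathfrak m}$ contributes nothing. Indeed, the derivation it defines sends $\epsilon^0$ to a $(1,1)$-form, sends $\omega_0$ to zero, and sends $\Omega_0^-$ to a multiple of $\epsilon^0\wedge\Omega_0^+$. So it annihilates $\psi_0$.

Let $\xi_1,\xi_2$ be an orthonormal basis of $\mathfrak k$, and write $F=\sum F^j\xi_j$. By (4.5), each $F^j$ is pointwise a $2$-form $\langle[\lambda\xi,\cdot],\cdot\rangle$. It thus lies in $\mathfrak{su}(3)\subset\mathfrak g_2$, and $F^j\wedge\psi=0$. Therefore
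$$d\psi=\sum_jF^j\wedge\iota_{W\xi_j}\psi=-\sum_j(\iota_{W\xi_j}F^j)\wedge\psi.$$
Along the $\mathcal A$-horizontal vector corresponding to $Y\in\mathfrak m$, we have
$$dS(Y)\xi=\lambda^*[Y,\mathrm{Ad}_g\rho\xi]=\lambda^*[Y,W\xi].$$
Using (4.5) once more,
$$\theta(Y)=\operatorname{tr}\big((1-S)^{-1}dS(Y)\big)=-d\log\det(1-S)(Y).$$

The functions $c_j=|z_j|^2-|w_j|^2$ range independently over $[-1,1]$, and
$$\langle S\xi,\xi'\rangle=\sum_jk_jc_j\,r_j(\xi)\,l_j(\xi').$$
So $\det(1-S)$ is a polynomial in the $c_j$. Its $c_2c_3$-coefficient is a non-zero multiple of the product of the two determinants
$$l_2\wedge l_3=-N\,x\wedge y,\qquad r_2\wedge r_3=(N+2)\,x\wedge y.$$
Hence it is not constant. ∎

Combining these results gives the compact examples.

**Theorem 4.4.** *For each $N\ge1$ with $N\not\equiv2\pmod3$, the compact simply connected manifold $M_N$ carries a strong $\mathrm G_2T$-structure with torsion (4.6). Its Lee form is exact and non-zero, its characteristic Ricci tensor is non-zero, and its Riemannian holonomy is $\mathrm{SO}(7)$. The holonomy of $\nabla^T$ is a maximal torus of $\mathrm G_2$. The $M_N$ are pairwise non-homeomorphic, and none is diffeomorphic to a product.*

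*Proof.* By the preceding results, only the claims about the Ricci tensor and the holonomy groups remain.

The Lee form is exact, so it has a zero, but it does not vanish identically. It is therefore not $\nabla^T$-parallel, and (F2) gives $\mathrm{Ric}^{\nabla^T}\ne0$.

By Proposition 4.1 the metric is not a product. It is not irreducible symmetric, since $S^7$ is the only compact simply connected irreducible symmetric space of dimension $7$, and $b_2(M_N)=2$.

Left and right multiplication by diagonal matrices commute with $K$ and preserve $\langle\epsilon,\epsilon\rangle$. They induce non-zero Killing fields on $M_N$. Since $b_1(M_N)=0$, Bochner's theorem shows that the metric is not Ricci-flat. Now (F3) gives holonomy $\mathrm{SO}(7)$.

The holonomy algebra of $\mathcal B$ is spanned by the values of $d\mathcal B$. If it were a proper subspace of $\mathfrak k$, a non-trivial real combination of $x$ and $y$ would vanish in $H^2(M_N;\mathbb R)$. This is false. So the holonomy of $\nabla^T$ is the whole image of $K$ in $\mathrm{SU}(3)\subset\mathrm G_2$. ∎

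The table compares the non-product structures obtained in Sections 3 and 4.

| Structure | Manifold | Geometry at infinity | Volume growth | Origin |
|---|---|---|---|---|
| $\varphi_\infty$ | $\mathbb R\times S^3\times S^3$ | cylinder and AC | $r^7$ | [FF2] |
| $\varphi_1$ | $\mathbb R\times S^3\times S^3$ | cylinder and ALC | $r^6$ | [FF2] |
| $\varphi_\ell$, $\ell\ne0,1,\infty$ | $\mathbb R\times S^3\times S^3$ | cylinder and ALC | $r^6$ | Theorem 3.8 |
| $\varphi_0$ | $\mathbb R\times S^3\times S^3$ | cylinder and collapsing circle | $r^5$ | Theorem 3.8 |
| quotient structure | $M_N$ | none (compact) | bounded | Theorem 4.4 |

## References

[BCFM] B. Brienza, M. K. Crisafio, A. Fino, D. Martelli, *Spinorial geometry of Bismut–Hermitian–Einstein manifolds*, arXiv:2611.17195.

[BCG] H. Bursztyn, G. Cavalcanti, M. Gualtieri, *Reduction of Courant algebroids and generalized complex structures*, Adv. Math. 211 (2007).

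[BL] D. Berenstein, R. Leigh, *Spacetime supersymmetry in $AdS_3$ backgrounds*, arXiv:hep-th/9904040.

[Bo] O. Bogoyavlenskaya, *On a new family of complete $G_2$-holonomy Riemannian metrics on $S^3\times\mathbb R^4$*, Sib. Math. J. 54 (2013).

[Ca] G. Cavalcanti, *Reduction of metric structures on Courant algebroids*, J. Symplectic Geom. 4 (2006).

[Cu] A. Cusenza, *T-duality and the canonical symmetries of string backgrounds*, arXiv:2612.04214.

[DV] J. DeVito, *The classification of compact simply connected biquotients in dimension 6 and 7*, Math. Ann. 368 (2017).

[FF1] A. Fino, U. Fowdar, *Some remarks on strong $\mathrm G_2$-structures with torsion*, arXiv:2502.06066.

[FF2] A. Fino, U. Fowdar, *Strong $\mathrm G_2$-structures with torsion: a survey and new examples*, arXiv:2611.04460.

[FHN] L. Foscolo, M. Haskins, J. Nordström, *Infinitely many new families of complete cohomogeneity one $\mathrm G_2$-manifolds*, arXiv:1805.02612.

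[FI] T. Friedrich, S. Ivanov, *Parallel spinors and connections with skew-symmetric torsion in string theory*, Asian J. Math. 6 (2002).

[FMR] A. Fino, L. Martín-Merchán, A. Raffero, *The twisted $\mathrm G_2$ equation for strong $\mathrm G_2$-structures with torsion*, Pure Appl. Math. Q. 20 (2024).

[FS] J. Figueroa-O'Farrill, S. Stanciu, *Equivariant cohomology and gauged bosonic sigma-models*, arXiv:hep-th/9407149.

[GM] J. Gaillard, D. Martelli, *Fivebranes and resolved deformed $G_2$ manifolds*, arXiv:1008.0640.

[W] Y. Wang, *Metric reduction and generalized holomorphic structures*, arXiv:1708.09724.
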